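# Optimal Constants for Galerkin Eigenvector Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** By what factor can a Galerkin eigenvector be worse than the best approximation in the trial subspace? Beattie's estimate for this factor contains an unspecified constant and a quantity $\varepsilon(h)$ that need not tend to zero. We determine the optimal asymptotic factor for nonselfadjoint operators, for both orthogonal-Galerkin and Petrov-Galerkin methods. For a nondefective eigenvalue it equals $(1-d^2)^{-1/2}$, where $d$ is the value of a rational approximation problem in the essential norm, and nested trial spaces attain it. We also characterize the operators whose Galerkin eigenvectors are always, asymptotically, projections of exact eigenvectors. Defective eigenvalues, trial spaces that are not almost invariant, and unbounded operators in the energy norm are included.

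## 1. Introduction

Let $\lambda$ be an isolated eigenvalue of finite multiplicity of a bounded operator $A$, with maximal invariant subspace $\mathcal U$. A Galerkin method replaces $Au=\lambda u$ by
$$Q_hAu_h=\lambda_hu_h,\qquad u_h\in\mathcal S_h,$$
where $Q_h$ is a projection onto the trial space $\mathcal S_h$. It produces an approximation $\mathcal U_h$ to $\mathcal U$. Write $\Pi_h$ for the orthogonal projection onto $\mathcal S_h$ and $\delta$ for the gap between subspaces. Assuming that $\|(I-\Pi_h)A\Pi_h\|\to0$, Beattie [3, Theorem 4.1] proved for unit vectors $u\in\mathcal U$ that
$$\operatorname{dist}(Q_hu,\mathcal U_h)\le c\,\varepsilon(h)\,\delta(\mathcal U,\mathcal S_h),\qquad
\varepsilon(h)=\sup_{v\in\mathcal U}\frac{\|Q_hA(I-Q_h)v\|}{\|(I-\Pi_h)v\|}.\tag{1.1}$$
He also gave sufficient conditions for $\varepsilon(h)\to0$.

We find the best asymptotic replacement for $c\,\varepsilon(h)$ and decide exactly when it is zero. For the orthogonal method and a nondefective eigenvalue, the result is
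$$\max_{(\mathcal S_h)}\ \limsup_{h\to0}\frac{\delta(\mathcal U,\mathcal U_h)}{\delta(\mathcal U,\mathcal S_h)}=\frac1{\sqrt{1-d^2}},\qquad d=\inf_r\|I-(A-\lambda)^*r(A)\|_e ,$$
and the best replacement for $c\,\varepsilon(h)$ is $d/\sqrt{1-d^2}$. Here $r$ runs over the rational functions with poles off the Weyl spectrum of $A$, and $r(A)$ is formed modulo compact operators.

Whether or not $\lambda$ is defective, the orthogonal method is always asymptotically optimal if and only if two conditions hold: $A$ is normal plus compact, and rational functions are dense in the continuous functions on its essential spectrum.

If Beattie's invariance hypothesis is dropped and $\lambda$ lies outside the essential numerical range, the same formula holds with $r$ restricted to constants. For a defective eigenvalue we obtain a matrix version of the formula for the Hilbert–Schmidt gap, which is sharp under an index condition. For the ordinary gap at a defective eigenvalue, our expression for the optimal constant is exact but variational.

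For selfadjoint problems, asymptotic optimality is due to Chatelin [6] and Knyazev [15], and refined bounds are given in [17]. Sleijpen, van den Eshof and Smit [18] found the optimal a priori bound for an extreme eigenvector of a symmetric matrix. For nonselfadjoint problems, Stewart's extension [19] of Saad's theorem gives a factor that depends on the trial space through a separation of the discrete spectrum. We know of no earlier determination of the optimal factor in that case.

Sections 2 and 3 describe the setting and the method. Section 4 treats bounded operators and Section 5 treats sectorial forms. The extremal trial spaces are constructed in the Appendix.

## 2. Setting of the Problem

### 2.1 The eigenvalue problem and the gap

Let $\mathcal H$ be an infinite-dimensional separable complex Hilbert space, with inner product linear in the second argument. Let $A$ be bounded on $\mathcal H$, and let $\lambda$ be an isolated eigenvalue whose spectral projection $E$ has finite rank $m$. Put $\mathcal U=\operatorname{Ran}E$ and $L=A|_{\mathcal U}$. The eigenvalue is *nondefective* if $L=\lambda I$. Fix a linear functional $\ell$ on $\mathcal U$ with $\|\ell\|=1$ and $\ell L=\lambda\ell$, and write $y\ell$ for the map $u\mapsto\ell(u)y$.

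If $\Pi_{\mathcal N}$ is the orthogonal projection onto $\mathcal N$, put
$$\delta(\mathcal M,\mathcal N)=\|(I-\Pi_{\mathcal N})|_{\mathcal M}\|,\qquad \delta_2(\mathcal M,\mathcal N)=\|(I-\Pi_{\mathcal N})|_{\mathcal M}\|_2,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. An orthonormal basis of $\mathcal U$ identifies the linear maps $\mathcal U\to\mathcal H$, under this norm, with $\mathcal H^m$. Operators on $\mathcal H$ act on $\mathcal H^k$ componentwise.

### 2.2 Operators modulo compact operators

Let $\pi$ be the quotient map onto the Calkin algebra, $\|D\|_e=\|\pi(D)\|$, and $\sigma_e(A)=\sigma(\pi(A))$. The Weyl spectrum $\sigma_w(A)$ is the set of $z$ for which $A-z$ is not Fredholm of index zero. Define
$$\mathcal R(A)=\pi^{-1}\Big(\overline{\{r(\pi(A)):\ r\text{ rational with poles off }\sigma_w(A)\}}\Big).$$

Representations are unital and act on separable spaces. We use four known facts.

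**(F1)** (Voiculescu [20].) Let $\mathfrak A$ be a separable unital C\*-algebra of operators on $\mathcal H$. Let $\rho$ be a representation of $\mathfrak A$ on $\mathcal K$ that annihilates its compact elements. Then there are unitaries $V_n:\mathcal H\oplus\mathcal K\to\mathcal H$ with $\|V_n^*DV_n-D\oplus\rho(D)\|\to0$ for all $D\in\mathfrak A$.

**(F2)** (Douglas and Pearcy [10]; Apostol, Foiaş and Voiculescu [1].) Call $D$ *quasitriangular* if there are finite rank orthogonal projections $F_n\to I$ strongly with $\|(I-F_n)DF_n\|\to0$. This holds if and only if no $D-z$ is semi-Fredholm of negative index.

**(F3)** (Brown, Douglas and Fillmore [5].) If $\pi(D)$ is normal and $\sigma_w(D)=\sigma_e(D)$, then $D$ is normal plus compact.

**(F4)** Let $\mathfrak C$ be a separable unital C\*-algebra, and let $c\in M_k(\mathfrak C)$ have distance $\theta>0$ from a linear subspace $\mathcal X$. Then there are a representation $\rho$ of $\mathfrak C$ on $\mathcal K$ and unit vectors $x,y\in\mathcal K^k$ with $\langle y,\rho(c)x\rangle=\theta$ and $y\perp\rho(\mathcal X)x$. This follows from the Hahn–Banach theorem, the polar decomposition of functionals, and the GNS construction.

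## 3. The Galerkin Method

### 3.1 Discretization

Fix a bounded operator $G$ and numbers $\gamma,s$ with
$$\operatorname{Re}\langle v,Gv\rangle\ge\gamma\|v\|^2\quad(v\in\mathcal H),\qquad 0\le s<\gamma/\|G\|.$$
The main case is $G=I$ with any $s\in[0,1)$. General $G$ is needed in Section 5.

Let $h\to0$ through a sequence. Choose trial spaces $\mathcal S_h$ and test spaces $\mathcal S_h'$ of equal finite dimension, with orthogonal projections $\Pi_h$ and $\Pi_h'$. The discrete problem is to find $\lambda_h$ and $0\neq u_h\in\mathcal S_h$ with
$$\langle v,G(A-\lambda_h)u_h\rangle=0\quad\text{for all }v\in\mathcal S_h'.\tag{3.1}$$
The hypotheses are:

**(H1)** $\Pi_h\to I$ and $\Pi_h'\to I$ strongly, and $\delta(\mathcal S_h,\mathcal S_h')\le s$.

**(H2)** $\|(I-\Pi_h)A\Pi_h\|\to0$.

For $G=I$, the last part of (H1) says that the discrete inf-sup constant is at least $\sqrt{1-s^2}$, and $s=0$ is the orthogonal method. Conditions (H1), for some $s<1$, and (H2) are the convergence properties on which (1.1) rests; see [3, Theorem 3.3].

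We treat two classes of *admissible* discretizations at once, each with its own algebra $\mathcal R$.

* **With (H2).** Admissible means (H1) and (H2), and $\mathcal R=\mathcal R(A)$. We assume that the class is nonempty, that is, $A$ is quasitriangular.
* **Without (H2).** Admissible means (H1), and $\mathcal R$ consists of the operators that are scalar plus compact.

For an operator $B$ on $\mathcal H^k$ define
$$d(B)=\inf_{R\in M_k(\mathcal R)}\ \sup_{\|W\|\le s}\ \|I-B^*(I+W)R\|_e,\tag{3.2}$$
where $W$ runs over operators on $\mathcal H$. The two constants of interest are
$$d=d\big(G(A-\lambda)\big),\qquad \mathbf d=d(\mathbf B),\quad\text{where }\ \mathbf BY=G(AY-YL)\ \text{ on }\mathcal H^m .$$

With (H2) one always has $d<1$. Indeed, the operators $(A-\lambda)^*G^*(I+W)(A-\lambda)$ have strictly positive real part modulo compact operators, uniformly in $W$. So $R=t(A-\lambda)$ with small $t>0$ gives a value below one. The same argument gives $\mathbf d<1$, since $Y\mapsto AY-YL$ is Fredholm.

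**Without (H2) we assume $d<1$.** For $G=I$ and $s=0$, this says that $\lambda$ lies outside the essential numerical range of $A$. Inside that set, spurious eigenvalues can occur [4, 7].

### 3.2 Projections

Taking $W_h=-(I-\Pi_h')\Pi_h$, we have
$$\mathcal S_h'=(I+W_h)\mathcal S_h,\qquad\|W_h\|\le s,\qquad W_h\to0\text{ and }W_h^*\to0\text{ strongly}.\tag{3.3}$$
Conversely, if $\Pi_h\to I$ strongly, any $W_h$ as in (3.3) define test spaces satisfying (H1).

The operator $G_h=\Pi_h(I+W_h)^*G|_{\mathcal S_h}$ has real part at least $\gamma-s\|G\|$. Hence
$$Q_h=G_h^{-1}\Pi_h(I+W_h)^*G\tag{3.4}$$
is a uniformly bounded projection onto $\mathcal S_h$, and $Q_h^*$ projects onto $G^*\mathcal S_h'$. Both tend strongly to $I$. Problem (3.1) is the eigenvalue problem for $A_h=Q_hA|_{\mathcal S_h}$.

**Lemma 3.1.** *For every admissible discretization and every $R\in\mathcal R$, $\|(I-\Pi_h)R\Pi_h\|\to0$.*

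*Proof.* The operators with this property form a closed unital algebra that contains the compact operators. Suppose that $R$ belongs to it and is invertible. Then $R_h=\Pi_hR|_{\mathcal S_h}$ is uniformly bounded below for small $h$. Since $\mathcal S_h$ is finite dimensional, $R_h^{-1}$ exists and is uniformly bounded. The identity
$$R^{-1}x-R_h^{-1}x=-R^{-1}(I-\Pi_h)RR_h^{-1}x\qquad(x\in\mathcal S_h)$$
shows that $R^{-1}$ belongs to the algebra. Under (H2) the algebra contains $A$, and for $z\notin\sigma_w(A)$ some compact perturbation of $A-z$ is invertible. ∎

**Lemma 3.2.** *For an admissible discretization, let $y_h\to0$ weakly in $\mathcal H^k$, and suppose that $\|\Pi_h(I+W_h)^*By_h\|\to0$. Then*
$$\|\Pi_hy_h\|\le d(B)\|y_h\|+o(1).$$

*Proof.* Put $x_h=\Pi_hy_h$, which is weakly null. It suffices to consider subsequences on which $\|x_h\|\to\xi$ and $\|y_h\|\to\eta$. Fix $R\in M_k(\mathcal R)$.

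The sequences $By_h$ and $Rx_h$ are weakly null. On a further subsequence there are therefore projections $F_h$, onto disjoint blocks of an orthonormal basis of $\mathcal H$, with $(I-F_h)By_h\to0$ and $(I-F_h)Rx_h\to0$. The operator $W=\sum_hF_hW_hF_h$ has norm at most $s$. By Lemma 3.1,
$$\langle By_h,(I+W)Rx_h\rangle=\langle By_h,(I+W_h)\Pi_hRx_h\rangle+o(1)\to0 .$$
Since $\|x_h\|^2=\langle y_h,x_h\rangle$ and $x_h$ is weakly null,
$$\xi^2=\lim\langle y_h,(I-B^*(I+W)R)x_h\rangle\le\|I-B^*(I+W)R\|_e\,\xi\eta .$$
Take the supremum over $W$ and then the infimum over $R$. ∎

Testing with $Rx_h$, for an operator $R$ that almost preserves the discrete spaces, is the device known as T-coercivity and T-compatibility; see Halla [13]. Here we optimize over $R$.

### 3.3 Convergence

The next lemma is of a standard kind [6, 7, 8]. We give a proof that covers both classes.

**Lemma 3.3.** *There is a circle $\Gamma$ about $\lambda$, with the rest of $\sigma(A)$ outside it, such that the following holds for every admissible discretization. The operators $N_h(z)=(z-A_h)^{-1}Q_h$ are uniformly bounded for $z\in\Gamma$ and small $h$. They converge strongly, together with their adjoints. Moreover,*
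$$E_h=\frac1{2\pi i}\int_\Gamma N_h(z)\,dz\quad\text{satisfies}\quad\|E_h-E\|\to0 .$$

*Proof.* The function $z\mapsto d(G(A-z))$ is upper semicontinuous. It is thus less than one on a closed disk $\Delta$ about $\lambda$ with $\Delta\cap\sigma(A)=\{\lambda\}$. Let $\Gamma=\partial\Delta$.

Suppose that $x_h\in\mathcal S_h$ is bounded, $z_h\to z\in\Delta$, and $(A_h-z_h)x_h\to f$. A subsequence converges weakly to some $x$, and $(A-z)x=f$ because $Q_h^*\to I$ strongly. Then $Q_h(A-z)(x_h-\Pi_hx)\to0$, so Lemma 3.2 shows that the subsequence converges in norm.

Taking $f=0$ gives a uniform bound for $N_h(z)$ on each compact subset of $\Delta\setminus\{\lambda\}$. In particular, the eigenvalues of $A_h$ in $\Delta$ tend to $\lambda$. The identities
$$N_h(z)(z-A)Q_h=Q_h=Q_h(z-A)N_h(z)$$
show that $N_h(z)\to(z-A)^{-1}$ strongly, and likewise for the adjoints. Hence $E_h\to E$ and $E_h^*\to E^*$ strongly.

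Suppose that $\operatorname{rank}E_h>m$ infinitely often. Apply the compactness property above successively to the first $m+1$ Schur vectors of $A_h|_{\operatorname{Ran}E_h}$. Their limits are $m+1$ orthonormal vectors in $\mathcal U$, which is impossible.

Thus $\operatorname{Ran}E_h=E_h\mathcal U$ for small $h$, and so $\|(I-E)E_h\|\to0$. Finally, $\|E(E_h-E)\|\to0$ by strong convergence of the adjoints. ∎

We put $\mathcal U_h=\operatorname{Ran}E_h$. If $\mathcal U\subset\mathcal S_h$ and $h$ is small, then $\mathcal U_h=\mathcal U$. Such indices are omitted from the quotients below.

## 4. Bounded $A$

### 4.1 Basic estimates

**Theorem 4.1.** *Let $\lambda$ be nondefective. For every admissible discretization, and uniformly for $u\in\mathcal U$, the vector $u_h=E_hu$ satisfies*
$$\|u_h-\Pi_hu\|\le\Big(\frac d{\sqrt{1-d^2}}+o(1)\Big)\|u-\Pi_hu\|.\tag{4.1}$$
*Consequently $\limsup\delta(\mathcal U,\mathcal U_h)/\delta(\mathcal U,\mathcal S_h)\le(1-d^2)^{-1/2}$. Both constants are optimal: some admissible discretization with nested trial spaces has*
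$$\max_{u\in\mathcal U,\ \|u\|=1}\frac{\operatorname{dist}(\Pi_hu,\mathcal U_h)}{\delta(\mathcal U,\mathcal S_h)}\to\frac d{\sqrt{1-d^2}},\qquad
\frac{\delta(\mathcal U,\mathcal U_h)}{\delta(\mathcal U,\mathcal S_h)}\to\frac1{\sqrt{1-d^2}}.\tag{4.2}$$

**Theorem 4.2.** *Let $\lambda$ be arbitrary. Then $\mathbf d<1$, and every admissible discretization satisfies*
$$\limsup_{h\to0}\frac{\delta_2(\mathcal U,\mathcal U_h)}{\delta_2(\mathcal U,\mathcal S_h)}\le\frac1{\sqrt{1-\mathbf d^2}}.\tag{4.3}$$
*Without (H2), equality is attained by nested trial spaces. With (H2), the same is true provided that no $A-z$ is Fredholm with index in $\{1,\dots,m-1\}$.*

The index condition holds, for instance, if $A$ is normal plus compact or if $\sigma_e(A)$ does not separate the plane. We prove the upper bounds now and the remaining assertions in Section 4.2.

Write the Galerkin error and the best approximation error as the maps
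$$Y_h=(I-E_h)|_{\mathcal U},\qquad Z_h=(I-\Pi_h)|_{\mathcal U}=(I-\Pi_h)Y_h .$$
For any linear $Y:\mathcal U\to\mathcal H$ define
$$\Phi_h(Y)=(I-Q_h)Y+\frac1{2\pi i}\int_\Gamma N_h(z)A(I-Q_h)Y(z-L)^{-1}dz.\tag{4.4}$$
The maps $\Phi_h$ are uniformly bounded, and $\Phi_h(Y)=\Phi_h((I-\Pi_h)Y)$. Substituting
$$A(I-Q_h)Y=(AY-YL)+(z-A)Q_hY-Y(z-L)+z(I-Q_h)Y$$
in (4.4) gives
$$\Phi_h(Y)=(I-E_h)Y+\frac1{2\pi i}\int_\Gamma N_h(z)\,Q_h(AY-YL)(z-L)^{-1}dz.\tag{4.5}$$
Taking for $Y$ the inclusion of $\mathcal U$, we obtain $Y_h=\Phi_h(Z_h)$.

**Lemma 4.3.** *For every admissible discretization:*

*(a) $\|Y_h\|=O(\|Z_h\|)$, and $\|KY_h\|=o(\|Z_h\|)$ for every compact $K$.*

*(b) $\|Q_h(AY_h-Y_hL)\|=o(\|Z_h\|)$.*

*(c) If $D_h$ denotes $I$, $\Pi_h$ or $Q_h$, then $\operatorname{dist}(D_hu,\mathcal U_h)=\|D_hY_hu\|+o(\|Z_h\|)$, uniformly for unit vectors $u\in\mathcal U$.*

*If $\lambda$ is nondefective, (a) and (b) also hold for individual vectors $u\in\mathcal U$, uniformly, with $\|Z_hu\|$ in place of $\|Z_h\|$.*

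*Proof.* The adjoints of $I-Q_h$ and $N_h(z)A(I-Q_h)$ tend strongly to zero. Multiplied on the left by $K$, these operators therefore tend to zero in norm. Now (a) follows from (4.4) by dominated convergence.

Since $A_hE_h=E_hAQ_h$,
$$Q_h(AY_h-Y_hL)=E_hA(I-Q_h)Z_h .$$
Lemma 3.3 and the compactness of $E$ give $\|E_hA(I-Q_h)\|\to0$. This proves (b), also for individual vectors. If $L=\lambda I$, then $\Phi_h$ is left multiplication by an operator, so (a) holds for individual vectors too.

For (c), note that $D_hu-D_hY_hu=E_hu\in\mathcal U_h$. By (a), $D_hY_hu/\|Z_h\|$ is weakly null. By Lemma 3.3, it is then asymptotically orthogonal to $\mathcal U_h$. ∎

*Proof of (4.1) and (4.3).* Let $\lambda$ be nondefective. If $Z_hu=0$, then $Y_hu=0$ and (4.1) is trivial. Otherwise take any $v_h\in\mathcal U$ with $\|Z_hv_h\|=1$, and put $y_h=Y_hv_h$. By Lemma 4.3 and (3.4), Lemma 3.2 applies with $B=G(A-\lambda)$. Thus
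$$\|\Pi_hy_h\|\le d\|y_h\|+o(1),\qquad\|y_h\|^2=\|\Pi_hy_h\|^2+1 .$$
Since $\Pi_hy_h=\Pi_hv_h-E_hv_h$, this gives (4.1). The bound on the gap follows from Pythagoras' theorem.

For arbitrary $\lambda$, apply Lemma 3.2 to $Y_h/\|Z_h\|_2\in\mathcal H^m$ and $\mathbf B$. It gives $(1-\mathbf d^2)\|Y_h\|_2^2\le(1+o(1))\|Z_h\|_2^2$. This implies (4.3), because $\delta_2(\mathcal U,\mathcal U_h)\le\|Y_h\|_2$. ∎

### 4.2 Optimality

Let $\mathfrak A$ be the C\*-algebra generated by $I$, $A$, $G$ and the compact operators. It is separable and contains $\mathcal R$. A *model* consists of

* a representation $\rho$ of $\mathfrak A$ on $\mathcal K$ that annihilates the compact operators,
* a closed subspace $\mathcal M\subset\mathcal K$, with orthogonal projection $P$, and
* an operator $w$ on $\mathcal K$ with $\|w\|\le s$.

With (H2) we require in addition that
$$\rho(A)\mathcal M\subset\mathcal M,\qquad\dim\big(\mathcal M\ominus(\rho(A)-z)\mathcal M\big)\le\operatorname{ind}(A-z)\quad\text{for all }z\notin\sigma_e(A).\tag{4.6}$$
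As in (3.4), there is a bounded projection $Q$ onto $\mathcal M$ with the same kernel as $P(I+w)^*\rho(G)$. A *model error* is a nonzero linear map $Y:\mathcal U\to\mathcal K$ with
$$Q(\rho(A)Y-YL)=0 .$$

**Lemma 4.4.** *For every model error $Y$ there are an admissible discretization with nested trial spaces, isometries $J_h:\mathcal K\to\mathcal H$, and numbers $t_h>0$ such that*
$$Y_h/t_h=J_hY+o(1),\qquad Z_h/t_h=J_h(I-P)Y+o(1),\qquad Q_hY_h/t_h=J_hQY+o(1).$$
*In particular, $(I-P)Y\ne0$.*

*Proof.* Take $J_h$ and $\Pi_h$ from Lemma A.1, and modify the trial spaces by Lemma A.2 with $X_h=J_hY$. This preserves the conclusions of Lemma A.1, makes the spaces nested, and gives
$$Z_h/t_h=(I-\Pi_h)J_hY+o(1)=J_h(I-P)Y+o(1).$$
Define the test spaces by (3.3) with $W_h=J_hwJ_h^*$.

We claim that $Q_hJ_h-J_hQ\to0$ strongly. For $y\in\mathcal M$ this follows from $(I-\Pi_h)J_hy\to0$. For $y\in\ker Q$ it follows from (3.4) and
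$$\Pi_h(I+W_h)^*GJ_hy=J_hP(I+w)^*\rho(G)y+o(1)=o(1).$$

Consequently $Q_h(AJ_hY-J_hYL)\to0$. Also $E_hJ_hY\to0$, because $\|EJ_h\|\to0$. So (4.5) gives
$$Y_h/t_h=\Phi_h(J_hY)+o(1)=J_hY+o(1).$$
The claim now yields the third relation. The last assertion follows from Lemma 4.3(a). ∎

**Lemma 4.5.** *Let $k\ge1$. With (H2), assume that no $A-z$ is Fredholm with index in $\{1,\dots,k-1\}$.*

*(a) For any $\rho$ and $w$ as above and any $x_1,\dots,x_k\in\mathcal K$, the closed span $\mathcal M$ of the sets $\rho(\mathcal R)x_i$ defines a model.*

*(b) For every $B\in M_k(\mathfrak A)$ there are a model and a unit vector $y\in\mathcal K^k$ with $P(I+w)^*\rho(B)y=0$ and $\|Py\|\ge d(B)$.*

*Proof.* (a) Only the dimension bound in (4.6) needs proof. By (F2), $\operatorname{ind}(A-z)\ge0$. If the index is zero, $\mathcal M$ is invariant under $(\rho(A)-z)^{-1}$, and the dimension is zero.

Otherwise the index is at least $k$, and $z\in\sigma_w(A)$. Every rational $r$ with poles off $\sigma_w(A)$ then has the form $r(z)+(\zeta-z)r_1(\zeta)$, with $r_1$ of the same kind. Hence $x_1,\dots,x_k$ and $(\rho(A)-z)\mathcal M$ span a dense subspace of $\mathcal M$, and the dimension is at most $k$.

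(b) If $d(B)=0$, take $\mathcal M=\{0\}$. Otherwise consider the bounded functions from $\{W:\|W\|\le s\}$ to the Calkin algebra. Let $\mathfrak C$ be the C\*-algebra generated by the constants from $\pi(\mathfrak A)$ and the function $\omega(W)=\pi(W)$. It is separable. By (3.2), $d(B)$ is the distance in $M_k(\mathfrak C)$ from $1$ to the linear space
$$\pi(B)^*(1+\omega)M_k(\pi(\mathcal R)).$$
Apply (F4). Regard the resulting representation as one of $\mathfrak A$, and let $w$ be the image of $\omega$. We obtain unit vectors $x,y\in\mathcal K^k$ with
$$\langle y,x\rangle=d(B),\qquad\langle\rho(B)y,(I+w)\rho(R)x\rangle=0\quad\text{for all }R\in M_k(\mathcal R).$$
Let $\mathcal M$ be generated by the components of $x$, as in (a). Matrices $R$ with a single nonzero entry show that $P(I+w)^*\rho(B)y=0$. Since $Px=x$, we have $\|Py\|\ge d(B)$. ∎

The combination of (F1) and (F4) comes from Voiculescu's reflexivity theorem [20] and Arveson's distance formula [2]. Here (F2) is needed as well, to obtain finite-dimensional spaces. The expression of an angle as a distance to an algebra of analytic functions recalls the theorem of Helson and Szegő [14].

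*Completion of the proofs of Theorems 4.1 and 4.2.* Apply Lemma 4.5(b) with $k=1$ and $B=G(A-\lambda)$. The index condition is then empty, and $Y=y\ell$ is a model error. By Lemmas 4.4 and 4.3(c), the quotients in (4.2) converge to $p/\sqrt{1-p^2}$ and $1/\sqrt{1-p^2}$, where $p=\|Py\|\ge d$. This much holds for defective $\lambda$ too. For nondefective $\lambda$, (4.1) forces $p=d$.

For Theorem 4.2 take $k=m$ and $B=\mathbf B$. We obtain a model error with $\|Y\|_2=1$ and $\|PY\|_2\ge\mathbf d$. Since $(I-P)Y\neq0$, this shows that $\mathbf d<1$ also without (H2). Lemmas 4.4 and 4.3(c) give equality in (4.3). ∎

Models determine the optimal constants in all remaining cases, including the constant in (1.1) for oblique $Q_h$.

**Theorem 4.6.** *For arbitrary $\lambda$, and with no index condition,*
$$\sup\ \limsup_{h\to0}\frac{\delta(\mathcal U,\mathcal U_h)}{\delta(\mathcal U,\mathcal S_h)}=\sup\frac{\|Y\|}{\|(I-P)Y\|},$$
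$$\sup\ \limsup_{h\to0}\ \max_{u\in\mathcal U,\ \|u\|=1}\frac{\operatorname{dist}(Q_hu,\mathcal U_h)}{\delta(\mathcal U,\mathcal S_h)}=\sup\frac{\|QY\|}{\|(I-P)Y\|}.$$
*The suprema on the left are over admissible discretizations. Those on the right are over all models and model errors.*

*Proof.* Lemmas 4.4 and 4.3(c) give "$\ge$". For the converse, pass to a subsequence on which the quotient in question tends to its upper limit, and fix a free ultrafilter on it. Give the weakly null sequences in $\mathcal H$ the inner product $\lim\langle v_h,v_h'\rangle$ along the ultrafilter. Let $\mathcal K$ be the completion modulo null vectors.

The termwise actions of $\mathfrak A$, $\Pi_h$ and $W_h$ define $\rho$, $P$ and $w$, and $\rho$ annihilates the compact operators. Put $\mathcal M=\operatorname{Ran}P$. The sequence $Q_h$ acts as $Q$. By Lemma 4.3, $Y=(Y_h/\|Z_h\|)$ satisfies $Q(\rho(A)Y-YL)=0$ and $\|(I-P)Y\|=1$. The limit of the quotient is $\|Y\|$ or $\|QY\|$, respectively.

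With (H2), $\mathcal M$ is invariant under $\rho(A)$. To check the rest of (4.6), let $A-z$ be Fredholm of index $k\ge0$. Choose a surjective compact perturbation $B$ of $A-z$. It is bounded below by some $2c>0$ on a subspace of codimension $k$. By Lemma 3.1, $B_h=\Pi_hB|_{\mathcal S_h}$ has at most $k$ singular values below $c$ for small $h$. The same is true of $B_h^*$.

Suppose that $\mathcal M\ominus\rho(B)\mathcal M$ had dimension greater than $k$. By density, some $k+1$ sequences with terms in $\mathcal S_h$ would span a $(k+1)$-dimensional subspace of $\mathcal M$ on which $\|P\rho(B)^*x\|\le\frac c2\|x\|$. Gram matrices converge along the ultrafilter, so $B_h^*$ would have $k+1$ singular values below $c$ for some arbitrarily small $h$. This contradiction proves (4.6).

Finally, restrict to the smallest closed subspace that contains $\operatorname{Ran}Y$ and reduces $\rho$, $P$ and $w$. It is separable, and (4.6) persists. ∎

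### 4.3 Interpretation and examples

Say that a discretization has the *projection property* if
$$\max_{u\in\mathcal U,\ \|u\|=1}\operatorname{dist}(Q_hu,\mathcal U_h)=o\big(\delta(\mathcal U,\mathcal S_h)\big).$$
This is the conclusion drawn from (1.1) when $\varepsilon(h)\to0$. Put $C_h=Q_hA(I-Q_h)$ and $A^\sharp=(GAG^{-1})^*\in\mathfrak A$.

**Theorem 4.7.** *Let $\lambda$ be arbitrary. An admissible discretization has the projection property if and only if $\|C_h|_{\mathcal U}\|=o(\delta(\mathcal U,\mathcal S_h))$. Moreover, the following are equivalent.*

1. *Every admissible discretization has the projection property.*
2. *$\varepsilon(h)\to0$ for every admissible discretization.*
3. *$\|C_h\|\to0$ for every admissible discretization.*
4. *Either $s=0$ and $A^\sharp\in\mathcal R$, or $s>0$ and $A$ is scalar plus compact.*

*If $G=I$ and $s=0$, the largest possible value of $\limsup\varepsilon(h)$ is $\operatorname{dist}(A^*,\mathcal R)$.*

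*Proof.* We have $C_h|_{\mathcal U}=C_hZ_h=C_hY_h$. Formula (4.4) gives $\|Q_hY_h\|=O(\|C_hZ_h\|)$. Lemma 4.3(b) gives
$$C_hZ_h=Q_hY_hL-A_hQ_hY_h+o(\|Z_h\|).$$
With Lemma 4.3(c), these prove the first assertion. Since
$$\|C_hZ_h\|/\|Z_h\|\le\varepsilon(h)\le\|C_h\|,\tag{4.7}$$
we get (3)⇒(2)⇒(1).

Suppose that $\limsup\|C_h\|=\theta>0$. On a subsequence, choose unit vectors $f_h$ with $\|C_hf_h\|\to\theta$. Apply Lemma A.2 with $X_h=f_h\ell$, keeping the operators $W_h$. By (3.4), this changes $Q_h$, and hence $C_h$, by $o(1)$ in norm. The new discretization is admissible and satisfies
$$\liminf\|C_hZ_h\|/\|Z_h\|\ge\theta.\tag{4.8}$$
Thus (1)⇒(3).

Next, $\|Q_hv\|$ is uniformly comparable to the distance from $v$ to $\ker Q_h=G^{-1}(\mathcal S_h'^{\perp})$. Therefore $\|C_h\|\to0$ if and only if $\|\Pi_h'GAG^{-1}(I-\Pi_h')\|\to0$, that is,
$$\|(I-\Pi_h')A^\sharp\Pi_h'\|\to0.\tag{4.9}$$

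Let $s=0$ and $\theta=\operatorname{dist}(A^\sharp,\mathcal R)$. By Lemma 3.1, the norm in (4.9) has upper limit at most $\theta$. If $\theta>0$, apply (F4) in $\pi(\mathfrak A)$. It gives unit vectors $x,y$ with $\langle y,\rho(A^\sharp)x\rangle=\theta$ and $y\perp\mathcal M=\overline{\rho(\mathcal R)x}$. Lemmas 4.5(a) and A.1 give admissible spaces with
$$\langle J_hy,(I-\Pi_h)A^\sharp\Pi_hJ_hx\rangle\to\theta .$$
This proves (3)⇔(4) for $s=0$. When $G=I$, the norm in (4.9) equals $\|C_h\|$, so (4.7) and (4.8) give the last assertion.

Let $s>0$. If $A$ is scalar plus compact, (4.9) is clear. Otherwise choose a representation $\rho$ of $\mathfrak A$ whose kernel is the compact operators. Then $\rho(A^\sharp)$ is not scalar, so there are orthonormal $y,y'$ with $c=\langle y',\rho(A^\sharp)y\rangle\ne0$.

Apply Lemma A.1 with $\mathcal M=\{0\}$. Choose weakly null unit vectors $x_h\in\mathcal S_h$, and put $W_hv=s\langle x_h,v\rangle J_hy$. Then $J_hy'$ is asymptotically orthogonal to $\mathcal S_h'$ and to $A^\sharp x_h$. Since $x_h+sJ_hy\in\mathcal S_h'$ and
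$$\langle J_hy',A^\sharp(x_h+sJ_hy)\rangle\to sc,$$
(4.9) fails. ∎

The first assertion rests on the Sylvester equation in Beattie's proof. It extends the two-sided estimate that he gave for simple eigenvalues [3, Theorem 4.4].

For compact $X\subset\mathbb C$, let $R(X)$ be the closure in $C(X)$ of the rational functions with poles off $X$.

**Corollary 4.8.** *Consider the orthogonal method ($G=I$, $s=0$) with (H2), and let $\lambda$ be arbitrary. The following are equivalent.*

1. *Every admissible discretization has the projection property.*
2. *$\delta(\mathcal U,\mathcal U_h)/\delta(\mathcal U,\mathcal S_h)\to1$ for every admissible discretization.*
3. *$A^*\in\mathcal R(A)$.*
4. *$A$ is normal plus compact and $R(\sigma_e(A))=C(\sigma_e(A))$.*

*Conditions (3) and (4) are equivalent for every bounded operator.*

*Proof.* Theorem 4.7 gives (3)⇒(1), and the triangle inequality gives (1)⇒(2). If (2) holds, then $d=0$ by the lower bound in Section 4.2. So the closed algebra $\pi(\mathcal R)$ contains both $(\pi(A)-\lambda)^{-1}$ and its adjoint. It then contains the C\*-algebra they generate, and hence $\pi(A)^*$. This is (3).

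If (4) holds, then $\sigma_w(A)=\sigma_e(A)$, and (3) follows from the functional calculus.

If (3) holds, then $\pi(A)$ is normal and $\pi(\mathcal R(A))=C^*(1,\pi(A))\cong C(\sigma_e(A))$. Suppose that $z\in\sigma_w(A)\setminus\sigma_e(A)$. The component of $\mathbb C\setminus\sigma_e(A)$ containing $z$ is bounded and lies in $\sigma_w(A)$. By the maximum principle,
$$\max_{\zeta\in\sigma_e(A)}|1-(\zeta-z)r(\zeta)|\ge1$$
for every $r$ with poles off $\sigma_w(A)$. This contradicts $(\pi(A)-z)^{-1}\in\pi(\mathcal R(A))$. Thus $\sigma_w(A)=\sigma_e(A)$, and (4) follows with (F3). ∎

Operators whose almost invariant subspaces are almost reducing have been studied under the name of strong reductivity, and the link with uniform approximation of $\bar z$ comes from that work. See Moore [16] for the Calkin algebra, and especially Farenick and Hadwin [11], who consider finite rank projections. The role of scalar plus compact operators is akin to the theorem of Douglas and Pearcy [9].

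The equality $R(X)=C(X)$ holds when $X$ has area zero. It fails when $X$ has interior, and also for some nowhere dense sets [12]. So the selfadjoint results of [6, 15] extend to compact perturbations of normal operators with essential spectrum of area zero, but not to all normal operators.

In the following examples $G=I$ and $\lambda$ is nondefective.

**Example 1.** Let $s=0$, impose (H2), and take $A=\lambda\oplus A_0$ with $\lambda>1$. Let $A_0$ be the backward shift, or a normal operator whose spectrum is the closed unit disk. In both cases $\sigma_w(A)$ is that disk. The choice $r=-1/\lambda$ gives $d\le1/\lambda$. Conversely, evaluation at $z=1/\lambda$ gives
$$\max_{|z|=1}|1-(\bar z-\lambda)r(z)|=\max_{|z|=1}|z-(1-\lambda z)r(z)|\ge1/\lambda .$$
The optimal factor is therefore $\lambda/\sqrt{\lambda^2-1}$. For the bilateral shift, which has the same essential spectrum as the backward shift, it is $1$.

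**Example 2.** With (H2) and $s=0$, let $\kappa$ be the condition number of $\pi(A)-\lambda$. Taking $R=t(A-\lambda)$ gives $d\le(\kappa^2-1)/(\kappa^2+1)$. The optimal factor is thus at most $(\kappa+\kappa^{-1})/2$, however close other isolated eigenvalues lie to $\lambda$.

**Example 3.** Without (H2), let $s=0$ and let $A$ be selfadjoint plus compact. Suppose that $\lambda<\alpha=\min\sigma_e(A)$, and put $\beta=\max\sigma_e(A)$. Then $d=(\beta-\alpha)/(\alpha+\beta-2\lambda)$, and the optimal factor is
$$\frac{\alpha+\beta-2\lambda}{2\sqrt{(\alpha-\lambda)(\beta-\lambda)}} .$$
This is the essential-spectrum counterpart of the matrix bound in [18].

## 5. Unbounded $A$ – Estimates in $\mathcal V$

Let $j:\mathcal V\to\mathcal H$ be a continuous dense embedding of Hilbert spaces. Let $a(w,v)=\langle w,Gv\rangle_{\mathcal V}$ be a bounded coercive form, with associated m-sectorial operator $A$. Define $T_0,T_1:\mathcal H\to\mathcal V$ by
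$$a(v,T_0f)=\langle v,f\rangle_{\mathcal H},\qquad a(T_1f,v)=\langle f,v\rangle_{\mathcal H}\qquad(v\in\mathcal V).$$
Then $A^{-1}$ is $T_{\mathcal H}=jT_0$, its restriction to $\mathcal V$ is $T=T_0j$, and $T_{\mathcal H}^*=jT_1$.

The Galerkin equations $a(v,u_h)=\lambda_h\langle v,u_h\rangle_{\mathcal H}$ are (3.1) for $T$ in $\mathcal V$, with eigenvalue $1/\lambda_h$. The projection $Q_h$ is the projection $P_h$ of [3]. All of Section 4 therefore applies and gives the optimal constants for [3, Theorem 5.1]. Test spaces far from the trial spaces are covered by replacing $G$ with $I$ and $\mathcal S_h'$ with $G^\star\mathcal S_h'$, where $\star$ denotes the adjoint in $\mathcal V$. The parameter $s$ then expresses the bound $\|P_h\|_{\mathcal V}\le(1-s^2)^{-1/2}$.

In this setting $T^\sharp=T_1j$ is the restriction of $T_{\mathcal H}^*$ to $\mathcal V$, and $GT=G^\star T^\sharp\ge0$.

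**Theorem 5.1.** *Let the trial and test spaces coincide, and impose (H1) and (H2) for $T$ in $\mathcal V$. Every admissible discretization has the projection property in $\mathcal V$ if and only if*

*(a) $T^\sharp T-TT^\sharp$ is compact on $\mathcal V$, and*

*(b) $A^{-1}$ is normal plus compact on $\mathcal H$, with $R(\sigma_e(A^{-1}))=C(\sigma_e(A^{-1}))$.*

*Proof.* By Theorem 4.7, we must show that (a) and (b) together are equivalent to $T^\sharp\in\mathcal R(T)$. By Corollary 4.8, (b) means that $T_{\mathcal H}^*\in\mathcal R(T_{\mathcal H})$.

The products $T_0j$ and $jT_0$ have the same Weyl spectrum away from zero. Both are injective, and each is surjective exactly when $\mathcal V=\mathcal H$. So $\sigma_w(T)=\sigma_w(T_{\mathcal H})$. The maps $j$ and $T_0$ intertwine $T$ and $T_{\mathcal H}$, and hence also their rational functions modulo compact operators. Therefore
$$j\,\mathcal R(T)\,T_0\subset\mathcal R(T_{\mathcal H}),\qquad T_0\,\mathcal R(T_{\mathcal H})\,j\subset\mathcal R(T).\tag{5.1}$$

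Suppose that $T^\sharp\in\mathcal R(T)$. Then (a) holds. Put $D=T_{\mathcal H}^*T_{\mathcal H}-T_{\mathcal H}T_{\mathcal H}^*$. By (a), $Dj$ is compact. Hence so are $DT_{\mathcal H}$, $DT_{\mathcal H}^*$, $D^2$, and finally the selfadjoint operator $D$.

By (5.1), $T_{\mathcal H}^*T_{\mathcal H}\in\mathcal R(T_{\mathcal H})$. The normal element $\pi(T_{\mathcal H})$ has its spectrum in $\operatorname{Re}z\ge0$, where $|\bar z-|z|^2/(z+t)|\le t$ for $t>0$. Letting $t\to0$ gives $T_{\mathcal H}^*\in\mathcal R(T_{\mathcal H})$.

Conversely, (b) and (5.1) give $TT^\sharp\in\mathcal R(T)$. By (a), $T^\sharp T(T+t)^{-1}\in\mathcal R(T)$ for $t>0$. This operator differs from $T^\sharp$ by
$$tT^\sharp(T+t)^{-1}=t\,(G^\star)^{-1}G\,\big(I-t(GT+tG)^{-1}G\big).$$
Since $\|(GT+tG)^{-1}\|_{\mathcal V}\le1/(t\gamma)$, the difference is $O(t)$. Thus $T^\sharp\in\mathcal R(T)$. ∎

For equal trial and test spaces, this contains the compact and selfadjoint cases of [3, Lemma 5.2 and Theorem 5.4].

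There is no corresponding finite constant in the norm of $\mathcal H$, even for selfadjoint operators with compact resolvent. Let $A\phi_k=k^2\phi_k$ for an orthonormal basis $(\phi_k)$, and use the trial spaces
$$\operatorname{span}\{\phi_1+t_n\phi_n,\ \phi_2+n^{-3/2}\phi_n,\ \phi_3,\dots,\phi_{n-1}\}.$$
These are asymptotically dense in $\mathcal V$ if $nt_n\to0$. Normalize the lowest Ritz vector so that its $\phi_1$-coefficient is one. For fixed $n$, its $\phi_2$-coefficient is
$$-t_n\frac{n^{-3/2}(n^2-1)}{3+n^{-3}(n^2-1)}+O(t_n^2).$$
The best approximation error for $\phi_1$ in $\mathcal H$ is at most $t_n$. If $t_n\to0$ fast enough, the ratio of the two errors therefore tends to infinity.

## Appendix: Construction of Trial Spaces

**Lemma A.1.** *For every model there are isometries $J_h:\mathcal K\to\mathcal H$ and finite rank orthogonal projections $\Pi_h\to I$ strongly, satisfying (H2) if it is imposed, such that*
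$$\|DJ_h-J_h\rho(D)\|\to0\quad(D\in\mathfrak A),$$
*and $J_h^*\to0$ and $\Pi_hJ_h-J_hP\to0$ strongly.*

*Proof.* With (H2), we first show that $A\oplus\rho(A)|_{\mathcal M}$ is quasitriangular. Suppose that its translate by $z$ is semi-Fredholm of negative index. Then $A-z$ has closed range and finite-dimensional kernel. Its index is nonnegative by (F2), so it is Fredholm. Hence $\rho(A)-z$ is invertible, and (4.6) makes the index of the direct sum nonnegative. This contradiction and (F2) prove the claim.

In either class we may therefore choose finite rank orthogonal projections $F_k\le I\oplus P$ that tend strongly to $I\oplus P$. With (H2) we choose them so that $\|(I-F_k)(A\oplus\rho(A))F_k\|\to0$.

Take $V_n$ from (F1) and put $J_n=V_n|_{\mathcal K}$. The displayed relation is immediate. Applied to rank one operators, it gives $J_n^*\to0$ strongly. Let $(v_i)$ be dense in $\mathcal H$, and choose $k(n)\ge n$ with
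$$\|(F_{k(n)}-I\oplus P)V_n^*v_i\|\le1/n\qquad(i\le n).$$
Put $\Pi_n=V_nF_{k(n)}V_n^*$. Then $\|(I-\Pi_n)v_i\|\le1/n+\|J_n^*v_i\|\to0$. Condition (H2), if imposed, follows from (F1) and the choice of $F_k$. Finally,
$$\Pi_nJ_ny-J_nPy=V_n(F_{k(n)}-I\oplus P)(0\oplus y)\to0 .$$
Set $h=1/n$. ∎

**Lemma A.2.** *Let $\Pi_h\to I$ strongly be finite rank orthogonal projections, and let $X_h:\mathcal U\to\mathcal H$ be uniformly bounded linear maps. After passing to a subsequence and changing $\Pi_h$ by $o(1)$ in norm, one can arrange that the ranges $\mathcal S_h$ are nested, that $\mathcal S_h\cap\mathcal U=\{0\}$, and that for some $t_h>0$,*
$$t_h^{-1}(I-\Pi_h)|_{\mathcal U}=(I-\Pi_h)X_h+o(1).$$

*Proof.* Start with $\widetilde{\mathcal S}_0=\{0\}$, and suppose that $\widetilde{\mathcal S}_{k-1}$ has been constructed with $\widetilde{\mathcal S}_{k-1}\cap\mathcal U=\{0\}$. Put $\mathcal F=\widetilde{\mathcal S}_{k-1}+\mathcal U$, and choose a new index $h$ with $\delta(\mathcal F,\mathcal S_h)<1/k$. Compare
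$$\mathcal S_h=\Pi_h\mathcal F\oplus(\mathcal S_h\cap\mathcal F^\perp)\qquad\text{with}\qquad\mathcal S^0=\mathcal F\oplus(\mathcal S_h\cap\mathcal F^\perp).$$
The orthogonal projection $\Pi^0$ onto $\mathcal S^0$ satisfies $\|\Pi^0-\Pi_h\|<1/k$.

Choose an injective map $Z:\mathcal U\to(\mathcal S^0)^\perp$ within $1/k$ of $(I-\Pi^0)X_h$. Choose an algebraic complement $\mathcal N$ of $\mathcal U$ in $\mathcal S^0$ that contains $\widetilde{\mathcal S}_{k-1}$. For $t>0$ set
$$\mathcal S^t=\mathcal N+\{u-tZu:\ u\in\mathcal U\}.$$
This space contains $\widetilde{\mathcal S}_{k-1}$, and it meets $\mathcal U$ only in zero because $Z$ is injective. Its orthogonal projection $\Pi^t$ tends to $\Pi^0$ in norm as $t\to0$, and
$$(I-\Pi^t)u=t(I-\Pi^t)Zu\qquad(u\in\mathcal U).$$
Take $\widetilde{\mathcal S}_k=\mathcal S^t$, with $t=t_h$ so small that $\|\Pi^t-\Pi^0\|<1/k$. ∎
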